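\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\eps{\varepsilon}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\Y{{\mathcal Y}}

\title{A short proof of the sharp estimates for Brownian non-intersection probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawler, Schramm and Werner showed that the probabilities defining the planar
Brownian intersection exponents $\xi(2,\lambda)$ are comparable to a pure power
of the radius, with constants that remain bounded as $\lambda\to0$. We give a
short and self-contained proof, which uses neither extremal distance nor a
separation lemma. Small Brownian loops keep the paths away from each other's
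endpoints, and a reflection then turns two crossings of an annulus into one
crossing of an annulus twice as long.
\end{abstract}

\section{Introduction}

Subadditivity shows that Brownian non-intersection probabilities decay like
$R^{-\xi+o(1)}$, where $R$ is the distance travelled by the paths. Many
applications need the stronger statement that they lie between two constant
multiples of $R^{-\xi}$. This is the case for the dimensions of the set of cut
points and of the frontier \cite{Lcut,Lfrontier}, and for the analyticity of the
exponents \cite{LSWan}.

Estimates of this kind were first obtained by Lawler
\cite{Lcut,Lfrontier,Lstrict} from a separation lemma, whose proof is an
induction over infinitely many small scales. A streamlined version of that
argument, in three dimensions, is in \cite{LV}, and extensions to loop soups are
in \cite{GLQ,GLL}. The work closest to this paper is that of Lawler, Schramm and
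Werner \cite{LSW}. They bypass the separation lemma in the plane by replacing
probabilities with extremal distances, and by pasting configurations that are
regular at both ends and have been steered into fixed wedges. Our purpose is to
prove their main theorem more simply.

Write $\C_r$ for the circle $\{|z|=e^r\}$. Take three independent planar Brownian
motions $Y^0,Y^1,Y^2$ started at the origin, let $T^j_r$ be the hitting time of
$\C_r$ by $Y^j$, and put $\Y^j_r=Y^j[T^j_0,T^j_r]$. For $\lambda>0$, set
\[
Z_r=\P\bigl[\Y^0_r\cap(\Y^1_r\cup\Y^2_r)=\emptyset\mid \Y^1_r,\Y^2_r\bigr],
\qquad a_r=a_r(\lambda)=\E[Z_r^\lambda].
\]
The exponent $\xi=\xi(2,\lambda)$ is defined by
$e^{-\xi}=\lim_{r\to\infty}a_r^{1/r}$. The existence of the limit is proved in
Section~\ref{lower}.

\begin{theorem}[{\cite[Theorem 1.1]{LSW}}]\label{main}
Given $\lambda_0>0$, there are constants $0<c_1<c_2<\infty$ such that
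\[
c_1e^{-r\xi(2,\lambda)}\le a_r(\lambda)\le c_2e^{-r\xi(2,\lambda)}
\]
whenever $0<\lambda\le\lambda_0$ and $r\ge2$.
\end{theorem}

Since the constants do not depend on $\lambda$, one may let $\lambda$ decrease to
$0$, as in \cite{LSW}, to estimate the probability of non-disconnection.

\begin{corollary}
Let $\xi(2,0)=\lim_{\lambda\downarrow0}\xi(2,\lambda)$. Then, for $r\ge2$,
\[
c_1e^{-r\xi(2,0)}\le\P[Z_r>0]\le c_2e^{-r\xi(2,0)}.
\]
\end{corollary}

The difficulty is in the upper bound, and two observations remove it. First, just
after reaching $\C_n$, each of $Y^1$ and $Y^2$ is very likely to make a loop around
the point where it arrived. When this happens, \emph{every} path from $\C_0$ that
avoids them stays away from their arrival points. There is thus no conditional
probability for $Y^0$ to estimate, and small values of $\lambda$ need no special
care. Second, it is enough to compare the scales $n$ and $2n$. For this, we paste
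a configuration to the mirror image of another one that ends in the same small
arcs. Only one end of each configuration has to be controlled, and no path has to
be steered.

Several ingredients are borrowed. From \cite{LSW} we take the use of upcrossings
and of their reversibility, the argument of Lemma~\ref{transfer}, and the idea of
bounding the weight of bad configurations by a small multiple of the total weight
at an earlier scale. This last idea goes back to Kesten's work on percolation
\cite{K}, and our loops play a role similar to that of his fences. Selecting the
most popular endpoints before pasting two configurations is a familiar device for
self-avoiding walks; see \cite[Section 3.2]{MS}. We do not use any result of
\cite{LSW} or of the other papers above. The proof relies only on textbook facts
about Brownian motion.

\section{Preliminaries}

Fix $\lambda_0$, and let $\lambda\in(0,\lambda_0]$. Constants may depend on
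$\lambda_0$, but never on $\lambda$.

By conformal invariance, we can apply the logarithm and work on the cylinder
$\mathbb C/2\pi i\mathbb Z$. A Brownian motion there has the form $Y=X+i\Theta$,
with independent Brownian coordinates, and $T_r$ denotes its hitting time of the
circle $\C_r=\{\Re z=r\}$. We write $\A(s,r)=\{s<\Re z<r\}$, and $\D(z,\rho)$ for
the closed disk of center $z$ and radius $\rho$ in the flat metric. Paths are often
identified with their traces.

\subsection{A comparison principle}

For a finite measure $\nu$ on paths, or on compact sets, define
\[
W_\nu(K)=\nu\{\gamma:\gamma\cap K=\emptyset\},\qquad
\Phi(\nu)=\iint W_\nu(\gamma^1\cup\gamma^2)^\lambda\,\nu(d\gamma^1)\,\nu(d\gamma^2).
\]
Then $a_r=\Phi(P_r)$, where $P_r$ is the law of a Brownian motion started
uniformly on $\C_0$ and stopped on $\C_r$.

Suppose that a map $f$ assigns to each path a subpath, and that the image of $\nu$
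under $f$ is at most $c\nu'$. Subpaths of disjoint paths are disjoint, so
$W_\nu(\gamma^1\cup\gamma^2)\le c\,W_{\nu'}(f(\gamma^1)\cup f(\gamma^2))$.
Integrating gives
\begin{equation}\label{compare}
\Phi(\nu)\le c^{2+\lambda}\,\Phi(\nu').
\end{equation}
For example, $a_r$ is nonincreasing in $r$.

\subsection{Upcrossings}

An \emph{upcrossing} of $\A(0,r)$ is a path $X+i\Theta$ stopped on $\C_r$, where
$X$ is a three-dimensional Bessel process started at $0$, and $\Theta$ is an
independent Brownian motion on the circle, started uniformly. Let $\mu_r$ be $1/r$
times its law, and let $\mu_r^y$ be the image of $\mu_r$ when each path is
translated so as to start at $y$. We need three classical properties. They are
facts about the one-dimensional process $X$, found in
\cite[Chapters VI, VII and XII]{RY}, combined with the independence of $\Theta$.

\medskip\noindent
{\bf (U1) Extension.} For $0<s<r$, the measure $\mu_r$ is obtained by taking a path
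with distribution $\mu_s$, continuing it by a Brownian motion until $\C_r$, and
discarding the result if the continuation hits $\C_0$. Indeed, the Bessel process
run from $s$ to $r$ is a Brownian motion conditioned to hit $r$ before $0$, an event
of probability $s/r$. In particular, if $\gamma_s$ denotes the path $\gamma$ stopped
on $\C_s$, then the image of $\mu_r$ under $\gamma\mapsto\gamma_s$ is at most $\mu_s$.

\medskip\noindent
{\bf (U2) Reversal.} Let $\sigma$ be the reflection in $\C_r$. The image of $\mu_r$
under $\sigma$, followed by time reversal, is
$\frac1{2\pi}\int_{\C_r}\mu_r^y\,|dy|$. Indeed, $(r-X_{T_r-t})_{t\le T_r}$ has the
same law as $(X_t)_{t\le T_r}$, and $\Theta$ is stationary and reversible.

\medskip\noindent
{\bf (U3) Excursions.} Let $Y$ be a Brownian motion started on $\C_s$, and let $\ell$
be the local time of $X$ at $s$, normalized as an occupation density. The excursions
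of $Y$ away from $\C_s$, rotated to start at angle $0$ and indexed by $\ell$, form a
Poisson point process. Those that reach $\C_{s+r}$ occur at rate $1/(2r)$ and, when
stopped there, have the law of a translated upcrossing of $\A(0,r)$. Hence, if $S$ is
the last visit to $\C_s$ before $T_{s+r}$ and $\tau\le T_{s+r}$ is a stopping time,
the compensation formula gives
\begin{equation}\label{lastexit}
\P\bigl[S<\tau,\ Y[S,T_{s+r}]\in\cdot\,\bigr]
=\frac12\,\E\int_0^\tau\mu_r^{Y_t}(\cdot)\,d\ell_t .
\end{equation}

\subsection{Joining two upcrossings}

Let $n\ge1$, and let $\sigma$ be the reflection in $\C_n$. Let $D=\D(z,\rho)$ with
$z\in\C_n$ and $\rho\le1/2$, and let $I$ be an arc of $\C_n$ contained in
$\D(z,\rho/2)$. For two upcrossings $\gamma,\tilde\gamma$ of $\A(0,n)$ that end in
$I$, put
\[
\gamma*\tilde\gamma=\gamma\cup D\cup\sigma(\tilde\gamma).
\]

\begin{lemma}\label{join}
If $F$ is a nonnegative measurable function of compact sets that is nonincreasing
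for inclusion, then
\[
\int F\,d\mu_{2n}\ge\frac15\iint_{\gamma,\tilde\gamma\text{ end in }I}
F(\gamma*\tilde\gamma)\,\mu_n(d\gamma)\,\mu_n(d\tilde\gamma).
\]
\end{lemma}

\begin{proof}
Use (U1) to split a path with distribution $\mu_{2n}$ into an upcrossing $\gamma$ of
$\A(0,n)$ and a Brownian motion $Y$ started at the endpoint $x$ of $\gamma$. Suppose
that $x\in I$. Let $\tau$ be the hitting time of $\partial D$ by $Y$, and let $S$ be
its last visit to $\C_n$ before $T_{2n}$. If $S<\tau$, then $Y[0,T_{2n}]$ avoids
$\C_0$, and the whole path is contained in $\gamma\cup D\cup Y[S,T_{2n}]$.

By \eqref{lastexit} and the occupation formula, the distribution of $Y[S,T_{2n}]$ on
the event $\{S<\tau\}$ is
\[
\frac12\int_{\C_n\cap D}G(x,y)\,\mu_n^y\,|dy|,
\]
where $G$ is the Green's function of $D$. In coordinates in which $D$ is the unit
disk, points $x,y\in I$ have modulus at most $1/2$, so that
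\[
\pi G(x,y)=\log\Bigl|\frac{1-x\bar y}{x-y}\Bigr|\ge\log\frac54>\frac15 .
\]
The distribution above is therefore at least
$\frac15\cdot\frac1{2\pi}\int_I\mu_n^y\,|dy|$. By (U2), this is $\frac15$ times the
distribution of $\sigma(\tilde\gamma)$ under $\mu_n$, restricted to the paths
$\tilde\gamma$ that end in $I$. The monotonicity of $F$ now gives the result.
\end{proof}

\section{Lower bound}\label{lower}

This section is the standard subadditivity argument.

\begin{lemma}\label{sub}
For $r,s>0$, we have $a_{r+s+1}\le3^{2+\lambda}a_ra_s$.
\end{lemma}

\begin{proof}
From each of the three paths, keep the initial piece, up to $T_r$, and the final
piece, from $T_{r+1}$ to $T_{r+s+1}$. By the formula for the Poisson kernel of a disk,
the conditional density of $Y(T_{r+1})$ given the initial piece, relative to the
uniform law, is at most $(e+1)/(e-1)<3$. Thus the joint law of the two pieces is at
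most $3\,P_r\otimes P_s'$, where $P'_s$ is the translate of $P_s$ by $r+1$.

Applied to $Y^0$, this gives $Z_{r+s+1}\le3Z_rZ'$, where $Z'$ is the
$P'_s$-probability of avoiding the final pieces of $Y^1$ and $Y^2$. Applied to $Y^1$
and $Y^2$, it gives $\E[(Z_rZ')^\lambda]\le9a_ra_s$.
\end{proof}

In the plane, a Brownian motion started uniformly on $\C_0$ reaches $\C_r$ inside the
upper half-plane with probability at least $e^{-r}/\pi$, by optional stopping for its
imaginary part. Keeping $Y^0$ in the upper half-plane and $Y^1,Y^2$ in the lower one,
we get $a_r\ge(e^{-r}/\pi)^{2+\lambda}$.

By Lemma~\ref{sub}, the monotone function $g(r)=\log(3^{2+\lambda}a_{r-1})$ is
subadditive on $(1,\infty)$, so $g(r)/r$ converges to its infimum. It follows that
$\xi$ exists, that
\begin{equation}\label{crude}
0\le\xi\le\xi_*:=2+\lambda_0,
\end{equation}
and that
\begin{equation}\label{low}
a_r\ge3^{-2-\lambda}e^{-\xi(r+1)}\ge(3e)^{-\xi_*}e^{-\xi r}.
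\end{equation}
This is the lower bound in Theorem~\ref{main}.

\section{The upper bound}

We first prove the upper bound for upcrossings. For integers $n\ge1$, write
$W_n=W_{\mu_n}$ and
\[
b_n=\Phi(\mu_n)\le1 .
\]
By (U1), under $\mu_{n+1}$ the distribution of the part of the path after $T_1$ is at
most a translate of $P_n$. So \eqref{compare} yields
\begin{equation}\label{ba}
b_{n+1}\le a_n .
\end{equation}

\begin{theorem}\label{upper}
There is a constant $c$ such that $b_n\le ce^{-\xi n}$ for all $n\ge1$.
\end{theorem}

The two subsections below show that for every $\eps>0$, there is
$C=C(\eps,\lambda_0)$ such that
\begin{equation}\label{key}
b_{n+1}\le C\sqrt{b_{2n}}+\eps\,b_{n-1}\qquad(n\ge2).
\end{equation}
Let us check that this is enough. Take $\eps=e^{-2\xi_*}/2$. For $\theta<\xi$, the
number
\[
M=\sup_{n\ge1}e^{\theta n}b_n
\]
is finite, by \eqref{ba} and the definition of $\xi$. The terms with $n=1,2$ are at
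most $e^{2\xi_*}$. Multiplying \eqref{key} by $e^{\theta(n+1)}$ shows that all other
terms are at most $Ce^{\xi_*}\sqrt M+M/2$. Therefore
\[
M\le e^{2\xi_*}\max\{1,4C^2\}.
\]
The right-hand side does not depend on $\theta$, and letting $\theta\uparrow\xi$
gives Theorem~\ref{upper}.

\subsection{Shielded endpoints}

Let $0<\eta<1/2$. If $\gamma$ is an upcrossing with endpoint $x$, set
\[
\gamma^+=\gamma\cup\D(x,\eta).
\]
Let $\mu_n^\eta$ be the image of $\mu_n$ under $\gamma\mapsto\gamma^+$, and let
$b_n^\eta=\Phi(\mu_n^\eta)$. In other words, $b_n^\eta$ is defined like $b_n$, but
each of the three paths carries a disk at its end.

\begin{lemma}\label{shield}
For every $\eps>0$, there is $\eta=\eta(\eps)$ such that
\[
b_{n+1}\le b_n^\eta+\eps\,b_{n-1}\qquad(n\ge2).
\]
\end{lemma}

\begin{proof}
Consider a Brownian motion $Y$ started on $\C_{n-1}$, and let $x=Y(T_n)$. Given
$0<\eta\le\delta<1/2$, say that $Y[0,T_{n+1}]$ is \emph{shielded} if
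\begin{itemize}
\item[(a)] after time $T_n$, and before reaching distance $1$ from $x$, the path $Y$
makes a closed loop that surrounds $\D(x,2\delta)$;
\item[(b)] $Y[0,T_n]\cap\{\Re z\ge n-\eta\}\subset\D(x,\delta)$.
\end{itemize}
The probabilities of these events depend neither on $n$ nor on the starting point.
Each time $Y$ first crosses a dyadic annulus around $x$, it has a fixed positive
chance, given the past, of making a loop around the inner disk. Hence the
probability of (a) tends to $1$ as $\delta\to0$. The compact sets on the left of (b)
decrease to $\{x\}$ as $\eta\to0$, so for fixed $\delta$ the probability of (b) tends
to $1$ as well. Choose $\delta$, and then $\eta$, so that $Y$ is shielded with
probability at least $1-\eps/2$.

Call an upcrossing of $\A(0,n+1)$ shielded if its part after $T_{n-1}$ is. We split
the integral
\[
b_{n+1}=\iint W_{n+1}(\gamma^1\cup\gamma^2)^\lambda\,
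\mu_{n+1}(d\gamma^1)\,\mu_{n+1}(d\gamma^2)
\]
according to whether both $\gamma^1$ and $\gamma^2$ are shielded.

By (U1), we always have
$W_{n+1}(\gamma^1\cup\gamma^2)\le W_{n-1}(\gamma^1_{n-1}\cup\gamma^2_{n-1})$.
Apply (U1) also to $\gamma^1$ and $\gamma^2$, and drop the requirement that their
continuations after $T_{n-1}$ avoid $\C_0$. This shows that the pairs in which at
least one path is not shielded contribute at most $\eps\,b_{n-1}$.

Now suppose that both are shielded, and let $\gamma^0$ be any upcrossing of
$\A(0,n+1)$ that avoids them. Write $x_j$ for the endpoint of $\gamma^j_n$, and let
$j\in\{1,2\}$. The path $\gamma^0$ starts outside $\D(x_j,1)$ and cannot cross the
loop in (a), so it avoids $\D(x_j,2\delta)$. In particular, $\gamma^0_n$ avoids
$\D(x_j,\eta)$, and $\D(x_0,\eta)$ is disjoint from $\D(x_j,\delta)$. By (b), the
disk $\D(x_0,\eta)$ then avoids $\gamma^j_n$ too. Altogether,
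\[
(\gamma^0_n)^+\cap(\gamma^j_n)^+=\emptyset\qquad(j=1,2).
\]
The image of $\mu_{n+1}$ under $\gamma\mapsto\gamma_n$ is at most $\mu_n$, so
\[
W_{n+1}(\gamma^1\cup\gamma^2)\le
W_{\mu_n^\eta}\bigl((\gamma^1_n)^+\cup(\gamma^2_n)^+\bigr).
\]
Using the same fact for $\gamma^1$ and $\gamma^2$, we conclude that the shielded
pairs contribute at most $b_n^\eta$.
\end{proof}

\subsection{Pasting by reflection}

\begin{lemma}\label{paste}
For every $\eta\in(0,1/2)$, there is $C=C(\eta,\lambda_0)$ such that
\[
b_n^\eta\le C\sqrt{b_{2n}}\qquad(n\ge1).
\]
\end{lemma}

\begin{proof}
Partition $\C_n$ into $N=\lceil4\pi/\eta\rceil$ arcs of equal length. To each arc
$I$, attach the closed disk $D_I$ of radius $\eta/2$ centered at its midpoint. Then
Lemma~\ref{join} applies to $I$ and $D_I$, and $D_I\subset\gamma^+$ for every
upcrossing $\gamma$ that ends in $I$.

Given three arcs $I_0,I_1,I_2$, not necessarily distinct, say that a triple
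$(\gamma^0,\gamma^1,\gamma^2)$ of upcrossings of $\A(0,n)$ is \emph{admissible} if
each $\gamma^j$ ends in $I_j$ and $(\gamma^0)^+$ avoids
$(\gamma^1)^+\cup(\gamma^2)^+$. Put
\[
w(\gamma^1,\gamma^2)=\mu_n\{\gamma^0:(\gamma^0,\gamma^1,\gamma^2)\text{ is admissible}\}
\]
and
\[
t(I_0,I_1,I_2)=\iint w(\gamma^1,\gamma^2)^\lambda\,\mu_n(d\gamma^1)\,\mu_n(d\gamma^2).
\]
Since $(w_1+\dots+w_N)^\lambda\le N^\lambda(w_1^\lambda+\dots+w_N^\lambda)$ for
nonnegative numbers, $b_n^\eta$ is at most $N^\lambda$ times the sum of $t$ over the
$N^3$ choices of arcs. We may therefore fix $I_0,I_1,I_2$ for which
\begin{equation}\label{popular}
t\ge N^{-3-\lambda}\,b_n^\eta .
\end{equation}

Take two admissible triples $(\gamma^j)$ and $(\tilde\gamma^j)$, and form the sets
\[
K^j=\gamma^j*\tilde\gamma^j=\gamma^j\cup D_{I_j}\cup\sigma(\tilde\gamma^j),
\qquad j=0,1,2 .
\]
The part of $K^j$ in $\{\Re z\le n\}$ lies in $(\gamma^j)^+$, and its part in
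$\{\Re z\ge n\}$ lies in $\sigma((\tilde\gamma^j)^+)$. Hence $K^0$ avoids
$K^1\cup K^2$. Lemma~\ref{join}, applied on $I_0$ to the indicator of avoiding
$K^1\cup K^2$, gives
\[
W_{2n}(K^1\cup K^2)\ge\tfrac15\,w(\gamma^1,\gamma^2)\,w(\tilde\gamma^1,\tilde\gamma^2)
\]
whenever $\gamma^j$ and $\tilde\gamma^j$ end in $I_j$ for $j=1,2$. The function
$W_{2n}(K\cup K')^\lambda$ is nonincreasing in each of $K$ and $K'$. We can thus
apply Lemma~\ref{join} twice more, on $I_1$ and on $I_2$, to the two integrals that
define $b_{2n}$. The result is
\[
b_{2n}\ge5^{-2-\lambda}\,t^2 .
\]
With \eqref{popular}, this proves the lemma for $C=N^{3+\lambda_0}5^{1+\lambda_0/2}$.
\end{proof}

Lemmas \ref{shield} and \ref{paste} together give \eqref{key}, and the proof of
Theorem~\ref{upper} is complete.

\section{Non-intersection probabilities}

It remains to pass from upcrossings to Brownian motions. The final upcrossing of a
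Brownian motion has law $n\mu_n$ rather than $\mu_n$, so we must gain a factor $1/n$
for each path. As in \cite{LSW}, this factor is the price of not disconnecting the
annulus beforehand.

\begin{lemma}\label{transfer}
There is a constant $c$ such that $a_n\le c\,b_n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $Y$ be a Brownian motion started uniformly on $\C_0$, and let $S$ be its last
visit to $\C_0$ before $T_n$. Call an excursion from $\C_0$ \emph{blocking} if it does
not reach $\C_1$ and contains a loop that winds around the cylinder inside $\A(0,1)$.
In the Poisson process of (U3), blocking excursions occur at some absolute rate
$\kappa>0$. Let $H$ be the event that none occurs before $S$.

A blocking excursion meets every path from $\C_0$ to $\C_n$. So if $\Y^0_n$ avoids
$\Y^1_n\cup\Y^2_n$, then all three paths satisfy $H$. This means that
$a_n=\Phi(P_n|_H)$, where $P_n|_H$ is the restriction of $P_n$ to $H$.

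Blocking excursions and excursions that reach $\C_n$ form independent Poisson
processes, of rates $\kappa$ and $1/(2n)$. Consequently
$\P[H]=1/(1+2\kappa n)$, and $H$ is independent of the path $Y[S,T_n]$ rotated to
start at angle $0$. The angle of $Y(S)$ is uniform and independent of both, since the
starting angle of $Y$ is. Hence, on $H$, the distribution of $Y[S,T_n]$ is
\[
\P[H]\,n\mu_n\le(2\kappa)^{-1}\mu_n .
\]
By \eqref{compare}, we get $a_n\le(2\kappa)^{-2-\lambda}b_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is \eqref{low}. For the upper bound, let $n=\lfloor r\rfloor$. By
Lemma~\ref{transfer}, Theorem~\ref{upper} and \eqref{crude},
\[
a_r\le a_n\le c\,b_n\le c'e^{-\xi n}\le c'e^{\xi_*}e^{-\xi r},
\]
where $c$ and $c'$ depend only on $\lambda_0$.
\end{proof}

\section{Other exponents}

The number of paths to be avoided played no special role. Suppose that $Y^0$ must
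avoid $k\ge1$ independent Brownian motions instead of two. The powers $2+\lambda$ and
$3+\lambda$ above become $k+\lambda$ and $k+1+\lambda$, and in Lemma~\ref{shield} one
asks that each path be shielded with probability at least $1-\eps/k$. With these
changes, the proof gives Theorem~\ref{main} and its corollary for $\xi(k,\lambda)$,
with constants depending on $k$ and $\lambda_0$.

Both Lemma~\ref{shield} and Lemma~\ref{transfer} use the fact that a loop can
disconnect the plane, so the argument as written is two-dimensional. It also does not
give the separation lemma for arbitrary initial configurations, which is a further
input to the proof of analyticity in \cite{LSWan}.

\end{document}
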